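# The classification of extended polar spaces of rank at least 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is shown that a geometry with diagram $c^k.C_n$, $n\ge 3$, whose $C_n$-residues are finite polar spaces, is covered by an affine polar space over GF(2) or by the geometry of one of the groups $Fi_{22}$, $Fi_{23}$, $3\cdot Fi_{24}$. No group action, triangularity or intersection property is assumed, and no computer is used. In particular, the polar space $Q_5^+(4)$ has no extension admitting extended planes. This answers a question of Pasechnik.

## 1. Introduction and the results

Extensions of polar spaces of rank at least 3 were first studied by Buekenhout and Hubaut [BH]. The lines of such a polar space have 3 or 5 points, and the first case was settled in [BH, Bu]; see [CS, CP] for generalizations. Pasechnik ([P2], [P3, Theorem 6.1.1]) proved that an extended polar space admitting extended planes is a standard quotient of an affine polar space over GF(2), the geometry of $Fi_{22}$, or an extension of $Q_5^+(4)$. He asked whether the last case occurs. His proof depends on a computer enumeration of hyperovals. These hyperovals were investigated further in [DB, P4], but to our knowledge the question has remained open.

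Multiple extensions were characterized in [P1, P2] under the assumptions that the polar space is not $Q_5^+(4)$ and that the geometry is triangular, that is, every triangle of its point graph lies in a block. For flag-transitive geometries see [DGMP, Me, vBW]. Here we remove all these restrictions.

Geometries and covers are as in [P3, §1.1]; in particular, geometries are residually connected. A *$c^k.C_n$-geometry* $\Gamma$ has the diagram

$$\underset{1}{\circ}-\cdots-\underset{k}{\circ}\overset{\subset}{-}\underset{k+1}{\circ}-\cdots-\circ=\underset{k+n}{\circ}.$$

We write $\Gamma_X$ for the geometry of the elements of higher type incident with an element $X$. For $X$ of type $k$ we require $\Gamma_X$ to be a finite nondegenerate polar space with $s+1\ge3$ points on a line. It has $t+1$ maximal subspaces on each next-to-maximal one, and $t=1$ is allowed. Elements of types 1 and 2 are *points* and *edges*. Property (LL) says that two points lie on at most one edge. It is not assumed.

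Let $\mathcal F_{22},\mathcal F_{23},\mathcal F_{24}$ be the $c^k.C_3$-geometries, $k=1,2,3$, of the 3-transposition graphs of the Fischer groups. Let $3\mathcal F_{24}$ be the triple cover of $\mathcal F_{24}$.

**Theorem 1.1.** *Let $\Gamma$ be a $c^k.C_n$-geometry, $k\ge1$, $n\ge3$. Then exactly one of the following holds.*

1. *$k=1$ and the universal cover of $\Gamma$ is an affine polar space over* GF(2).
2. *$k=1$ and $\Gamma\cong\mathcal F_{22}$, or $k=2$ and $\Gamma\cong\mathcal F_{23}$.*
3. *$k=3$ and the universal cover of $\Gamma$ is $3\mathcal F_{24}$. If $\Gamma$ satisfies* (LL), *then $\Gamma\cong\mathcal F_{24}$ or $3\mathcal F_{24}$.*

An extension of $Q_5^+(4)$ admitting extended planes gives a $c.C_3$-geometry. So does a connected graph that is locally the point graph of $Q_5^+(4)$. Thus we obtain the following.

**Corollary 1.2.** *The polar space $Q_5^+(4)$ has no extension admitting extended planes. In particular, no graph is locally the Grassmann graph of lines of* PG(3,4).

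Our proof avoids the hyperovals of polar spaces. For $s=4$, an extension selects one of three classes of hyperovals in every plane of a point residue. In Section 3 we show that such a selection is impossible unless the residue is $H_5(4)$. In Sections 4 and 5 we continue local identifications along edges, in the spirit of Tits [T2] and Brouwer and Cohen [BC]. The involutions $\tau$ of Section 4 are local versions of those used in [P1].

## 2. Preliminaries

Elements of types $k+2$ and $k+3$ are called *blocks* and *extended planes*. The elements below a given one form a geometry whose strokes are all linear spaces. Such a geometry is a dimensional linear space [Pas, Ch. 7]. So, inside a given element, elements may be identified with their sets of points. Those of type $j\le k+1$ are $j$-sets, called *simplices*. An extended plane is a Steiner system $S(k+2,\,k+s+1,\,k+s^2+s+1)$. By connectivity, $s$ and $t$ are the same for all the polar spaces $\Gamma_X$.

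**Lemma 2.1** (cf. [BH, Hu]). *Either $s=2$ and $k=1$, or $s=4$, $n=3$ and $k\le3$.*

**Proof.** The order $s$ is a prime power. Counting the blocks of $S(3,s+2,s^2+s+2)$ gives $s+2\mid 12$, so $s=2$ or $4$. The systems $S(4,5,9)$ and $S(6,9,25)$ would have $9\cdot14/5$ and $25\cdot759/9$ blocks. An extension of PG(3,4) would have $86\cdot85/22$ extended planes. ∎

Let $X$ be a simplex or a block. Take disjoint copies of the extended planes on $X$. Glue any two of them along each common element which contains $X$, including $X$ itself. The result, with its blocks and extended planes, is the *star* $S(X)$.

Whenever we use the star of a simplex $X$ with $|X|\le k$, the residue $\Gamma_X$ will be a polar space, $\mathcal F_{22}$ or $\mathcal F_{23}$. Then the points of $S(X)$ are those of $X$ and those of $\Gamma_X$. For $X\subset Y$, the star $S(Y)$ is the union of the extended planes of $S(X)$ on $Y$.

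Strictly speaking, a point $v$ of $\Gamma_u$ is an edge on $u$, and we also write $v$ for the other end of this edge. Objects indexed by $v\in\Gamma_u$ are attached to the edge, so (LL) is not needed. From now on a *triangle* of $\Gamma$ means three points and three edges inside one element.

**Lemma 2.2.** *Let $\Gamma$ be simply connected. Attach a set $F_u$ to each point $u$, and mutually inverse bijections $F_u\leftrightarrow F_v$ to each edge $uv$. Suppose their composite around every triangle is trivial. Then each member of $F_u$ lies in a unique family $(\alpha_v\in F_v)_v$ compatible with all the bijections.*

**Proof.** Consider the pairs consisting of an element and a compatible family on its points, with the natural incidence. Each connected component of this system is a cover of $\Gamma$, hence is isomorphic to $\Gamma$. ∎

We use the following known facts.

**(F1)** (See [BvM].) The hyperovals of PG(2,4) form three orbits under $PSL_3(4)$, called *classes*. The group $P\Gamma L_3(4)$ induces $S_3$ on the classes, and a nontrivial homology permutes them cyclically. The stabilizer of a hyperoval in $PSL_3(4)$ induces $A_6$ on it.

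Let $\Pi$ be an extended plane with $s=4$, let $Z$ be a $k$-subset, and put $\pi=\Pi_Z$. For $z\in Z$, the blocks meeting $Z$ in $Z-z$ give the hyperovals of one class $\omega_z(\pi)$. These classes are distinct, and together with $\pi$ they determine $\Pi$. For $k=1$, the stabilizer of a block $B$ in $M_{22}$ induces $\mathrm{Alt}(B)$.

**(F2)** Consider a nondegenerate quadric over GF(2) or GF(4), or a Hermitian variety over GF(4), of rank at least 2. A function on its singular vectors which is linear on every singular line is the restriction of a linear form. This expresses the universality of the natural embedding [T1, 8.6].

**(F3)** The geometries $\mathcal F_{22}$, $\mathcal F_{23}$ and $3\mathcal F_{24}$ are simply connected (Ronan [Ro]; see also [P1]). They are triangular.

**(F4)** Take the point graph of a polar space of rank at least 3, of $\mathcal F_{22}$, or of $\mathcal F_{23}$. A GF(2)-valued function on its edges with zero sum on all triangles has the form $vw\mapsto b(v)+b(w)$. This is a consequence of simple connectedness. In a polar space it suffices to check the noncollinear triangles, since a collinear one is a sum of three of them.

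An *orientation* of a rank 3 polar space over GF(4) is a choice of a class of hyperovals in each of its planes. Thus $\omega_z$ is an orientation of $\Gamma_Z$.

## 3. The type of point residues

In this section $k=1$ and $s=4$. Fix a point $u$, and put $\Delta=\Gamma_u$ and $\omega=\omega_u$. Then $\Delta$ is $Q_5^+(4)$, $H_5(4)$, $Q_6(4)\cong S_5(4)$, $H_6(4)$ or $Q_7^-(4)$. We use the orthogonal model in the third case, and we often denote a point and a vector spanning it by the same letter.

**Proposition 3.1.** *$\Delta\cong H_5(4)$, and $\omega$ is invariant under $U_6(2)$.*

Note that $U_6(2)$ is transitive on the planes of $H_5(4)$ and induces $PSL_3(4)$ on each. Hence there are exactly three invariant orientations. They differ at every plane, and $P\Gamma U_6(2)$ induces $S_3$ on them.

### 3.1. The Klein quadric

**Lemma 3.2.** *To each class of hyperovals in a $3$-dimensional* GF(4)*-space $\pi$ there corresponds a nonzero alternating trilinear form $[\ ,\ ,\ ]$ with the following property. Let $\pi=\langle v\rangle\oplus Y$. Write a hyperoval of the class through $v$ as*
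$$\{\langle v\rangle\}\cup\{\langle y+\sigma(y)v\rangle\mid 0\ne y\in Y\},$$
*where $\sigma(\lambda y)=\lambda\sigma(y)$. Then $\sigma^2$ is a quadratic form on $Y$ with polar form $[v,\ ,\ ]$.*

**Proof.** Consider the triples $p,q,r$ such that $p,q,r,p+q+r$ span four points of a hyperoval of the class. By (F1), $SL_3(4)$, which contains the scalars, is transitive on these triples. So we can normalize the form by $[p,q,r]=1$.

For independent $y,y'\in Y$ put $c=\sigma(y+y')+\sigma(y)+\sigma(y')$. Then $c\ne0$, and $cv,\ y+\sigma(y)v,\ y'+\sigma(y')v$ is such a triple. Hence
$$[v,y,y']=c^{-1}=c^2=\sigma(y+y')^2+\sigma(y)^2+\sigma(y')^2.$$
For dependent $y,y'$ both ends of this equation vanish. ∎

**Lemma 3.3.** $\Delta\not\cong Q_5^+(4)$.

**Proof.** Suppose otherwise. Then the points of $\Delta$ are the decomposable bivectors of $V=\mathrm{GF}(4)^4$, up to scalars. For $0\ne x\in V$, the class $\omega(x\wedge V)$ gives a form as in Lemma 3.2. Define $f(x)\neq0$ by
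$$[x\wedge a,\,x\wedge b,\,x\wedge c]=f(x)\det(x,a,b,c),$$
and put $f(0)=0$. Since $\lambda^3=1$ for $\lambda\ne0$, we have $f(\lambda x)=\lambda^2f(x)$.

We claim that $f$ is a quadratic form on every 2-dimensional subspace $X$. Choose a basis $e_1,\dots,e_4$ of determinant 1 with $X=\langle e_1,e_2\rangle$. Put $Y=\langle e_3,e_4\rangle$ and $v=e_1\wedge e_2$.

In the polar space $\Gamma_v$ take a point not collinear with $u$. The points collinear with both it and $u$ form a subset $O$ of $S(uv)$, which meets each plane of $\Gamma_v$ on $u$ in a line missing $u$. Such a line, together with $v$, is a block missing $u$. Seen in $\Delta$, therefore, $O\cup\{v\}$ meets each plane $\pi$ on $v$ in a hyperoval of class $\omega(\pi)$.

Write the points of $O$ as $x\wedge y+\sigma(x\wedge y)v$, with $x\in X$ and $y\in Y$. Put $G(x,y)=\sigma(x\wedge y)^2$. Apply Lemma 3.2 to the plane $\langle v\rangle+X\wedge y$. It shows that $G(\cdot,y)$ is a quadratic form on $X$ for each $y$. Now apply it to the plane $\langle v\rangle+x\wedge Y=x\wedge V$. Writing $v=x\wedge x'$, we get
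$$G(x,e_3+e_4)+G(x,e_3)+G(x,e_4)=f(x)\det(x,x',e_3,e_4)=f(x).$$
The claim follows.

Consequently $\beta(x,y)=f(x+y)+f(x)+f(y)$ is homogeneous of degree 1 in each argument. The function
$$T(x,y,z)=\beta(x+y,z)+\beta(x,z)+\beta(y,z)$$
is symmetric in $x,y,z$ and homogeneous of degree 1 in $z$, hence in each argument. So multiplying all three arguments by $\lambda$ multiplies $T$ by $\lambda^3$. By the homogeneity of $f$, it also multiplies $T$ by $\lambda^2$. Therefore $T=0$.

Thus $f$ is a quadratic form in four variables over GF(4) with no nontrivial zero. This contradicts Chevalley's theorem. ∎

### 3.2. The extended planes on a block

Let $B$ be a block of an extended plane $\Pi$. Let $E_\Pi$ be the group of automorphisms of $\Pi$ fixing $B$ pointwise. For distinct $v,w\in B$, let $E_\Pi^{vw}$ be its subgroup fixing every block on $vw$. By (F1), $E_\Pi$ is the group of the 16 elations of $\Pi_v$ with axis $B-v$, and $E_\Pi^{vw}$ consists of the four with centre $w$.

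Hence, for $1\ne\epsilon\in E_\Pi$, the pairs $vw$ with $\epsilon\in E_\Pi^{vw}$ form a *syntheme*, that is, a partition of $B$ into three pairs. We call it the *label* of $\epsilon$.

Distinct elements have distinct labels. Otherwise $E_\Pi^{vw}=E_\Pi^{xy}$ for two disjoint pairs. But the blocks on $vw$ other than $B$ are the unions of $\{v,w\}$ with the orbits of $E_\Pi^{vw}$ outside $B$. So two blocks would share four points.

We may therefore identify $E_\Pi$ with the set $E$ consisting of $1$ and the 15 synthemes. This identification commutes with the action of $\mathrm{Alt}(B)$. The next lemma is needed in Section 4.

**Lemma 3.4.** *Let $c_{vw}=c_{wv}\in E_\Pi^{vw}$ satisfy $c_{vw}c_{wx}=c_{vx}$ for all distinct $v,w,x\in B$. Then every $c_{vw}$ is trivial.*

**Proof.** Suppose $c_{vw}=vw|xa|bc$. The synthemes $vw|xa|bc$, $wx|va|bc$ and $vx|wa|bc$ are the nontrivial elements of the four-group $E_\Pi^{bc}$. Since $E_\Pi^{wx}\cap E_\Pi^{vx}=1$, it follows that $c_{vx}=vx|wa|bc$.

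Now let $B=\{1,\dots,6\}$ and suppose $c_{12}=12|34|56$. The rule above gives $c_{13}=13|24|56$ and $c_{15}=15|26|34$. Applied to $c_{13}$, it gives $c_{15}=15|36|24$. This is a contradiction. ∎

Let $u\in B$, and let $I$ be the set of extended planes of $\Gamma$ on $B$. Regard $L=B-u$ as a 2-dimensional vector space, so that $\mathrm{Alt}(B-u)=SL(L)$. Put $M=L^\perp/L$.

For $\Pi\in I$ and $\pi=\Pi_u$ we have $E_\Pi=\mathrm{Hom}(\pi/L,L)$. Evaluation at a nonzero vector $m_\Pi\in\pi/L\subset M$ is an $SL(L)$-equivariant bijection $E\to L$. Scale the vectors $m_\Pi$ so that these bijections agree on one syntheme. As $SL(L)$ is transitive on the nonzero vectors of $L$, they then all equal a single bijection $\theta:E\to L$.

**Lemma 3.5.** *In a suitable basis of $M$, all the vectors $m_\Pi$ have coordinates in* GF(2).

**Proof.** For $v\in B-u$ consider the automorphisms of $S(uv)$ which fix $B$ pointwise and fix every block on $uv$. Each induces an element of $E_\Pi$ for every $\Pi\in I$. Let $R^{uv}\subseteq E^I$ be the set of the resulting tuples. This definition is symmetric in $u$ and $v$.

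In $\Delta$, such an automorphism induces an elation with centre $v$ on each plane through $v$. By (F2) it has the form $x\mapsto x+\lambda(x)v$, where $\lambda$ is a linear form on $v^\perp$ vanishing on $L$. Conversely, every such map preserves classes and so is an automorphism of $S(uv)$. Therefore
$$R^{uv}=\bigl\{\bigl(\theta^{-1}(\lambda(m_\Pi)v)\bigr)_{\Pi\in I}\ \big|\ \lambda\in M^*\bigr\}.$$

It follows that $gR^{uv}=R^{u\,g(v)}$ for each $g\in\mathrm{Alt}(B)$ fixing $u$. The same holds with any point of $B$ in place of $u$. Choose a third point $w\in B$, and apply in turn three even permutations:

- one fixing $u$ and taking $v$ to $w$;
- one fixing $w$ and taking $u$ to $v$;
- one fixing $v$ and taking $w$ to $u$.

Their product preserves $R^{uv}$ and interchanges $u$ and $v$. Being even, it is odd on the other four points. So it acts as a transposition on the three synthemes containing $uv$. On $\langle v\rangle\cong\mathrm{GF}(4)$ this is a map $\alpha\mapsto c\bar\alpha$.

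Thus the linear code $\{(\lambda(m_\Pi))_\Pi\mid\lambda\in M^*\}$ is closed under conjugation. Hence it has a basis of binary vectors. Since the $m_\Pi$ span $M$, the lemma follows. ∎

**Proof of Proposition 3.1.** For $H_6(4)$ the $m_\Pi$ are 9 distinct nonzero vectors in a 3-space. For $Q_7^-(4)$ they are 17 such vectors in a 4-space. For $Q_6(4)$ they give 5 points of a plane, no three collinear. None of these configurations exists over GF(2). By Lemma 3.3, $\Delta\cong H_5(4)$.

Let $h$ be the Hermitian form and let $\pi_1,\pi_2,\pi_3$ be the planes on $L$. By Lemma 3.5, $m_1+m_2+m_3=0$. As these vectors are isotropic, $h(m_i,m_j)=1$ for $i\ne j$. Take $y\in\pi_3$ representing $m_3$. The transvection $x\mapsto x+h(x,y)y$ fixes $L$ pointwise and takes $m_1$ to $m_2$. So it carries each elation of $\pi_1$ with axis $L$ to the elation of $\pi_2$ with the same label.

Hence $\omega(\pi_2)$ and the image of $\omega(\pi_1)$ define the same labelling on $\pi_2$. Some homology with axis $L$ takes one of these classes to the other. It preserves labels, so it commutes with all the elations with axis $L$, and is therefore trivial.

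Thus an invariant orientation which agrees with $\omega$ at $\pi_1$ also agrees with it at $\pi_2$. By connectivity it equals $\omega$. ∎

## 4. Extensions of $H_5(4)$

Here $s=4$ and $k\le3$. Let $Z$ be a simplex of size $k$ and $z\in Z$. Proposition 3.1, applied to $\Gamma_{Z-z}$ (to $\Gamma$ if $k=1$), shows that $\Gamma_Z\cong H_5(4)$ and that $\omega_z$ is invariant.

**Lemma 4.1.** *Let $w$ be a point of $H_5(4)$.*

(a) *Every collineation of the cone $w^\perp$ extends to exactly two automorphisms of $H_5(4)$. They differ by the transvection with centre $w$.*

(b) *Let $L=\langle w,a\rangle$ be a line. An automorphism fixing all points of $L^\perp$ acts on $w^\perp$ either as a transvection with centre in $L-w$, or as $x\mapsto x+\beta h(x,a)w$ for some $\beta\in\mathrm{GF}(4)$.*

**Proof.** (a) The stabilizer of $w$ induces all automorphisms of the quadrangle $w^\perp/w$. So we may assume that the collineation fixes every line on $w$. On each plane through $w$ it is then a perspectivity $x\mapsto x+\lambda(x)w$. By (F2), $\lambda$ is a linear form on $w^\perp$. The map is an isometry of $w^\perp$, and it extends by Witt's theorem.

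An automorphism fixing all points of $w^\perp$ comes from an isometry trivial on this subspace. So it is trivial or is the transvection with centre $w$.

(b) Similarly, the automorphism comes from an isometry $g$ trivial on $L^\perp$, and $g-1$ has image in $L$. So on $w^\perp$ it is $x\mapsto x+h(x,a)(\varepsilon a+\beta w)$. Invariance of $h$ gives $\varepsilon\in\mathrm{GF}(2)$. For $\varepsilon=1$ this is the transvection with centre $a+\beta w$. ∎

Let $\Gamma'$ be another $c^k.C_3$-geometry with $s=4$. A *chart* at a point $u$ of $\Gamma$ is an isomorphism $S(u)\to S(u')$ taking $u$ to a point $u'$ of $\Gamma'$.

**Proposition 4.2.**

(a) *Let $X\subset Y$ and $X'\subset Y'$ be simplices of $\Gamma$ and $\Gamma'$, with $1\le|X|=|Y|-1\le k$. An isomorphism $S(Y)\to S(Y')$ taking $X$ to $X'$ and $Y$ to $Y'$ extends to exactly two isomorphisms $S(X)\to S(X')$.*

(b) *If $\Gamma$ is simply connected, then each chart at $u$ is induced by exactly two covering maps $\Gamma\to\Gamma'$. They differ on the star of every neighbour of $u$.*

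(c) *$\Gamma\cong\mathcal F_{22}$ if $k=1$, and $\Gamma\cong\mathcal F_{23}$ if $k=2$. If $k=3$, the universal cover of $\Gamma$ is $3\mathcal F_{24}$.*

**Proof.** We use induction on $k$. In particular, for a nonempty simplex $X$ with $|X|<k$, the residue $\Gamma_X$ is $\mathcal F_{22}$ or $\mathcal F_{23}$.

*Step 1. One extended plane suffices.* Let $1\le|X|\le k$. An isomorphism $\psi:\Gamma_X\to\Gamma'_{X'}$ and a bijection $X\to X'$ map each extended plane on $X$ bijectively to one on $X'$. We claim that if one of these maps is an isomorphism of Steiner systems, then all are.

By connectivity it suffices to pass from $\Pi_1$ to $\Pi_2$ when they share a block $B\supset X$. Choose $Z$ with $X\subseteq Z\subset B$ and $|Z|=k$. For $z\in Z$ with image $z'$, the orientations $\psi(\omega_z)$ and $\omega_{z'}$ are invariant, and they agree at the image of $\Pi_1$. So they are equal. Now (F1) gives the claim for $\Pi_2$.

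*Step 2. Proof of* (a). The given map extends to exactly two isomorphisms $\Gamma_X\to\Gamma'_{X'}$. This follows from Lemma 4.1(a) if $|X|=k$, and from (b), (c) and (F3) by induction if $|X|<k$. By Step 1, both are isomorphisms of stars.

Write $\tau_u^X$ for the unique nontrivial automorphism of $S(X)$ which is trivial on $S(X\cup u)$. If $|X|=k$, it is the transvection with centre $u$. If $|X|<k$ and $X\cup\{u,w\}$ is a simplex, then $\tau^X_u$ restricts to $\tau_u^{X\cup w}$, by the last assertion of (b) for $\Gamma_X$. This gives the following property.

(∗) *Let $\Pi$ be an extended plane on $uv$, and let $C$ be a block of $\Pi$ with $v\in C$ and $u\notin C$. Then $\tau_u^v$ interchanges the two other extended planes on $C$.*

Indeed, restrict $\tau_u^v$ to $S(Z)$, where $v\in Z\subset C$ and $|Z|=k$. It becomes a transvection whose centre lies in the plane $\Pi_Z$ but off the line $C-Z$.

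*Step 3. Atlases.* Charts at the ends of an edge $vw$ *agree* if they coincide on $S(vw)$. An *atlas* at $u$ consists of a chart $\phi_u$ and charts $\phi_v$, $v\in\Gamma_u$, such that each $\phi_v$ agrees with $\phi_u$, and $\phi_v$ agrees with $\phi_w$ whenever $v,w$ are adjacent in $\Gamma_u$. We claim:

*Each chart $\phi_u$ is the central chart of exactly two atlases, and these differ at every $v\in\Gamma_u$.*

By (a), there are two charts at $v$ agreeing with $\phi_u$, and they differ by $\tau_u^v$. Choose one of them, $\phi_v$, for each $v$. For adjacent $v,w\in\Gamma_u$, let $T$ be the smallest element containing $u,v,w$. It is a block if $k=1$ and a simplex otherwise. Both $\phi_v$ and $\phi_w$ coincide with $\phi_u$ on $S(T)$. So
$$d(v,w)=\phi_v^{-1}\phi_w$$
is an automorphism of $S(vw)$ which is trivial on $S(T)$.

If $k\ge2$, then $d(v,w)$ is $1$ or $\tau_u^{vw}$. Put $\varepsilon(v,w)=0$ or $1$ accordingly. If $k=1$, then by Lemma 4.1 applied in $\Gamma_v$, either
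$$d(v,w):x\mapsto x+\beta h(x,a)w,\qquad\text{where } T-v=\langle w,a\rangle,\tag{1}$$
or $d(v,w)$ is a transvection with centre in $T-\{v,w\}$. Again put $\varepsilon(v,w)=0$ or $1$ accordingly.

Let $C$ be a block containing $v,w$ but not $u$, in an extended plane $\Pi$ on $T$. Then $d(v,w)$ fixes $\Pi$ pointwise. In all cases it interchanges the two other extended planes on $C$ exactly when $\varepsilon(v,w)=1$.

Any three pairwise adjacent points $v,w,x$ of $\Gamma_u$, noncollinear if $k=1$, lie in such a block $C$. On $S(C)$ we have
$$d(v,w)\,d(w,x)=d(v,x).\tag{2}$$
So $\varepsilon$ has zero sum on these triangles, and (F4) applies. By (∗), changing the choice of $\phi_v$ changes $\varepsilon(v,w)$ for every $w$. Hence exactly two choices of the family $(\phi_v)$ give $\varepsilon\equiv0$, and they differ at every $v$.

It remains to see that $\varepsilon\equiv0$ implies $d\equiv1$. This is clear for $k\ge2$. Let $k=1$. Take $C$ and $\Pi$ as above, and let $\Pi'\neq\Pi$ be an extended plane on $C$. For all distinct $v,w\in C$, the map (1) induces an element of $E_{\Pi'}^{vw}$. By (2) and Lemma 3.4, all these elements are trivial. In $\Gamma_v$ the point $a$ is not orthogonal to the plane $\Pi'_v$, so $\beta=0$ in (1). Every adjacent pair of $\Gamma_u$ lies in some such $C$, and the claim is proved.

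*Step 4. Proof of* (b). By Step 3, for an edge $uv$, each agreeing pair $(\phi_u,\phi_v)$ belongs to exactly one atlas at $u$ and to exactly one at $v$. This gives a bijection between the atlases at $u$ and those at $v$.

Let $uvw$ be a triangle, and let an atlas at $u$ contain $\phi_u,\phi_v,\phi_w$. Then $\phi_w$ is the only chart at $w$ agreeing with both $\phi_u$ and $\phi_v$. Indeed $\tau_u^w\ne\tau_v^w$, as one sees by applying (∗) to a block containing $v,w$ but not $u$. So the corresponding atlas at $v$ contains $\phi_w$. Likewise the corresponding atlas at $w$ contains $\phi_v$. Thus these two atlases correspond along $vw$.

By Lemma 2.2, each atlas lies in a unique compatible family. The central charts of such a family agree along all edges. They therefore define a morphism $\Gamma\to\Gamma'$ which is an isomorphism on all stars, that is, a covering map. Conversely, every covering map gives a compatible family. Now (b) follows from Step 3.

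*Step 5. Proof of* (c). Let $Z,Z'$ be simplices of size $k$ in $\Gamma,\Gamma'$, and fix a bijection $z\mapsto z'$. Since $P\Gamma U_6(2)$ induces $S_3$ on the invariant orientations, some isomorphism $\Gamma_Z\to\Gamma'_{Z'}$ takes each $\omega_z$ to $\omega_{z'}$. By (F1) it gives an isomorphism $S(Z)\to S(Z')$, and by (a) this extends to a chart.

Now apply (b) to the universal cover $\tilde\Gamma$, with $\Gamma'=\mathcal F_{22}$, $\mathcal F_{23}$ or $3\mathcal F_{24}$. By (F3), $\tilde\Gamma\cong\Gamma'$.

We have $\Gamma=\tilde\Gamma/D$, where $D$ is the group of deck transformations. A nontrivial $g\in D$ takes no point to an equal or adjacent point. For $k\le2$ we exclude such $g$ by the trace argument of Higman and Benson.

The point graph of $\tilde\Gamma$ is strongly regular, with parameters $(3510,693,180,126)$ or $(31671,3510,693,351)$. Its eigenvalues $(\kappa,r,\rho)$ are $(693,63,-9)$ or $(3510,351,-9)$. Let $A$ be its adjacency matrix and $P$ the permutation matrix of $g$. Let $\chi$ be the trace of $P$ on the $r$-eigenspace. Then
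$$0=\operatorname{tr}\bigl((A-\rho I)P\bigr)=(\kappa-\rho)+(r-\rho)\chi .$$
So $\chi=-702/72$ or $-3519/360$. Neither is an algebraic integer. Hence $D=1$. ∎

## 5. Extensions over GF(2)

For incidence systems this case is known [BH, Bu]. We show that it holds without (LL).

**Proposition 5.1.** *If $s=2$ and $\Gamma$ is simply connected, then $\Gamma$ is an affine polar space.*

**Proof.** The residues $\Gamma_u$ are isomorphic quadrics in binary spaces $V_u$. Put $W_u=\langle u\rangle\oplus V_u$, and define $Q(\alpha u+a)=Q(a)$ and $f_u(\alpha u+a)=\alpha$. Embed $S(u)$ in $W_u$ by sending the point of $\Gamma_u$ with singular vector $a$ to $u+a$. The extended planes are copies of AG(3,2), and their blocks are their 4-subsets with zero sum.

*Step 1. Identifications along edges.* Let $W_u(v)$ be the span of $S(uv)$ in $W_u$. By (F2), the functions on $S(uv)$ with zero sum on all blocks are exactly the restrictions of linear forms on $W_u(v)$. The same holds for $W_v(u)$. So there is a linear isomorphism
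$$\iota_{uv}:W_u(v)\to W_v(u)$$
fixing every point of $S(uv)$. It carries $f_u$ to $f_v$. It is an isometry, because on both sides the singular vectors are those of $S(uv)\cup(S(uv)+u)$, and $S(uv)$ is closed under adding $u+v$.

Suppose the quadrics are parabolic, with nuclei $\nu_u\in V_u$. The nonsingular vectors of $\ker f_u$ in the radical of the polar form of $W_u(v)$ are $\nu_u$ and $\nu_u+u+v$. Hence $\iota_{uv}(\nu_u)=\nu_v+\delta_{uv}(u+v)$ for some $\delta_{uv}\in\mathrm{GF}(2)$.

For a triangle $uvw$ in a block $B$, the composite of the three maps $\iota$ is trivial on the span of $S(B)$, which contains $\nu_u$. So $\delta_{uv}=\delta_{vw}=\delta_{wu}$. By connectivity $\delta$ is constant, and the maps $\iota$ preserve the vectors $\nu=\nu_u+\delta u$. For nonparabolic quadrics put $\nu=0$.

Embed $W_u$ as $u^\perp$ in a nondegenerate quadratic space $\hat V_u$ whose polar form $(\ ,\ )$ has radical $\langle\nu\rangle$. Then $W_u(v)=\{u,v\}^\perp$. By Witt's theorem, applied modulo $\nu$ in the parabolic case, $\iota_{uv}$ extends to an isometry $\hat V_u\to\hat V_v$. Choose such an extension for each edge, and use its inverse in the opposite direction.

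*Step 2. The extensions can be chosen coherently.* Let $u_1,\dots,u_m$ be independent points of an extended plane. The isometries trivial on $\{u_1,\dots,u_m\}^\perp$ are the maps
$$x\mapsto x+\sum_{i,j}\beta_{ij}(x,u_i)u_j+\sum_i\beta_{ii}(x,u_i)\nu .$$
Here $\beta$ is symmetric, and has zero diagonal if $\nu=0$. Under composition the matrices add.

The composite around a triangle $T\subset B$ is trivial on $T^\perp$, the span of $S(B)$. So it has a matrix $\beta^T$ indexed by $T$. This matrix does not depend on the starting point or on the direction. The extension on an edge can be changed by any admissible matrix indexed by that edge. This change adds the matrix to $\beta^T$ for all $T$ on the edge.

Let $u,v,w,x$ be independent points of an extended plane. Identify $\hat V_v,\hat V_w,\hat V_x$ with $\hat V_u$ along the edges on $u$. Computing the composite around $vwx$ then gives
$$\beta^{uvw}+\beta^{uwx}+\beta^{uxv}+\beta^{vwx}=0,\tag{3}$$
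where missing entries are zero.

The $(u,v)$-entry of (3) says that $\beta^{uvw}_{uv}=\beta^{uvx}_{uv}$. Since $\Gamma_{uv}$ is connected, this entry depends only on the edge $uv$. Changing the extensions, we make all off-diagonal entries zero.

The $(u,u)$-entry of (3) says that the function $vw\mapsto\beta_{uu}^{uvw}$ has zero sum on the noncollinear triangles of $\Gamma_u$. By (F4) it equals $b_u(v)+b_u(w)$. If $\nu\ne0$, change the extension on each edge $uv$ by $b_u(v)$ in position $(u,u)$ and by $b_v(u)$ in position $(v,v)$. Now every $\beta^T$ is zero. By Lemma 2.2, all the spaces $\hat V_u$ are identified with one space $\hat V$.

*Step 3. The hyperplane.* Extend each $f_u$ to a linear form $\hat f_u$ on $\hat V$. For an edge $uv$, the form $\hat f_u+\hat f_v$ vanishes on $\{u,v\}^\perp$. So it equals $\alpha_{uv}(\cdot,u)+\alpha_{vu}(\cdot,v)$ for some scalars. Summing over a triangle $uvw$ gives $\alpha_{uv}=\alpha_{uw}$. Hence $\alpha_{uv}=\alpha_u$ depends only on $u$, and
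$$f=\hat f_u+\alpha_u(\cdot,u)$$
does not depend on $u$.

Let $\mathcal A$ be the affine polar space of the singular points of $\hat V$ outside $\ker f$. The points of $\mathcal A$ collinear with $u$ are exactly the vectors $u+a$, with $a\in V_u$ nonzero and singular. So we have obtained a covering map $\Gamma\to\mathcal A$.

Like $\mathcal A$, the geometry $\Gamma$ therefore satisfies (LL) and is an extended polar space admitting extended planes. By [BH, Bu] it is a standard quotient of an affine polar space. Being simply connected, it is that affine polar space. ∎

## 6. Final part of the proof

By Lemma 2.1 and Propositions 4.2 and 5.1, only the last assertion of Theorem 1.1 remains. Let $\Gamma=3\mathcal F_{24}/D$ satisfy (LL).

The point graph $\Sigma$ of $\mathcal F_{24}$ is strongly regular with parameters $(306936,31671,3510,3240)$. The point graph of $3\mathcal F_{24}$ is an antipodal cover of $\Sigma$ with intersection array
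$$\{31671,28160,2160,1;\ 1,1080,28160,31671\},$$
see [BvM]. Each $g\in D$ thus induces an automorphism $\bar g$ of $\Sigma$. It suffices to show that $\bar g=1$, since then $D$ lies in the deck group of order 3.

By (LL), a nontrivial $g\in D$ moves each point to distance at least 3. So $\bar g$ takes each vertex $x$ of $\Sigma$ to an equal or adjacent vertex $x'$.

Suppose $x'\ne x$. Let $y\ne x$ be adjacent to $x'$ but not to $x$, and let $z$ be the 3-transposition $xyx$. A vertex adjacent to two of $x,y,z$ is adjacent to the third, and the same holds for $x',y',z'$. We argue in three steps.

- Since $x'$ is adjacent to $x$ and $y$, it is adjacent to $z$.
- So $z\ne z'$. Thus $z$ is adjacent to $x'$ and $z'$, and hence to $y'$.
- So $y'\ne y$. Thus $y'$ is adjacent to $y$ and $z$, and hence to $x$.

Therefore $y$ is adjacent to $\bar g^{-1}x$. There are 28160 such vertices $y$, more than two distinct vertices can have as common neighbours. Hence $\bar gx=\bar g^{-1}x$, and $\bar g^2=1$.

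Suppose $\bar g\ne1$. Replacing $g$ by $g^3$, we may assume that $g$ is an involution. It fixes no point, hence no fibre. So $\bar g$ takes every vertex to a neighbour.

Let $W$ be the space of complex functions on the points of $3\mathcal F_{24}$ with zero sum on each fibre. The adjacency matrix $A$ has the eigenvalues $3519$ and $-9$ on $W$. Let $P$ be the permutation matrix of $g$. On $W$ the traces of $A$, $I$, $AP$ and $P$ are $0$, $2\cdot306936$, $-306936$ and $0$, respectively.

Hence the $3519$-eigenspace has dimension $18\cdot306936/3528=1566$, and $g$ has trace $-306936/3528=-87$ on it. But the trace of an involution has the same parity as the dimension. This contradiction completes the proof of Theorem 1.1. ∎

**Remark.** Without (LL), the geometries in case 3 are the quotients of $3\mathcal F_{24}$ by the groups $D$ in which no nontrivial element takes a point to an equal or adjacent point. We have not listed these groups.
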